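# A short proof that three-valued Gauss periods give self-dual association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Momihara and Xiang proved that if the Gauss periods of a finite field take exactly three rational values, and the largest or smallest value occurs only once, then their level sets form a self-dual three-class association scheme. We give a proof that uses only Fourier inversion and the convolution formula. An independent appendix replaces the six cases of their sufficient condition for three-valuedness by one counting argument.

## 1. The theorem

Let $\mathbb F_q$ have characteristic $p$, primitive element $\gamma$ and canonical additive character $\psi$. Let $N>2$ divide $q-1$, and put $C=\langle\gamma^N\rangle$ and $k=|C|$. Define
$$\eta(x)=\sum_{c\in C}\psi(cx)\qquad(x\in\mathbb F_q).$$
This function is constant on the cosets of $C$. The *Gauss periods* are its values $\eta_j=\eta(\gamma^j)$ for $j\in\mathbb Z_N$.

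Let $R_0=\{0\},R_1,\dots,R_d$ be a partition of $\mathbb F_q$ with $R_i=-R_i$ for all $i$. The relations "$x-y\in R_i$" form a symmetric *$d$-class association scheme* if, for all $i,j$, the number
$$\#\{z: x-z\in R_i,\ z-y\in R_j\}\tag{1}$$
depends only on the class containing $x-y$.

The *dual* scheme is defined in the same way on the group of additive characters. Two characters $\chi,\chi'$ lie in the same class when $\chi(R_i)=\chi'(R_i)$ for all $i$, where $\chi(R)=\sum_{y\in R}\chi(y)$. A scheme is *self-dual* if it is isomorphic to its dual.

**Theorem 1.** *Suppose that $-1\in C$, that the Gauss periods take exactly three values $\alpha_1,\alpha_2,\alpha_3$, and that one of these values is taken by only one $\eta_j$. Then*
$$R_0=\{0\},\qquad R_i=\{x\ne0:\eta(x)=\alpha_i\}\quad(i=1,2,3)$$
*define a self-dual three-class association scheme on $\mathbb F_q$.*

This contains the main theorem of Feng, Momihara and Xiang [3, Theorem 2.7]. Their statement also assumes that the $\alpha_i$ are rational and that the value taken once is the largest or the smallest.

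### Previous work

The simplest earlier proof that I know is the one printed in [3], which the authors credit to an anonymous referee. It works in the Bose–Mesner algebra of the $N$-class cyclotomic scheme, with adjacency matrices $A_i$ and primitive idempotents $E_i$. It has five steps.

1. It constructs an isomorphism from the dual Bose–Mesner algebra to the original one, taking matrix products to entrywise products.
2. It uses this isomorphism and the self-duality of the cyclotomic scheme to turn the expansion of $A_1$ in the $E_i$ into an expansion of $E_1$ in the $A_i$.
3. It shows that $\mathcal B=\langle A_0,A_1,E_0,E_\ell\rangle$, for a suitable $\ell$, has a basis of orthogonal idempotents.
4. It uses a cyclic algebraic automorphism to expand $E_\ell$. It then uses the equality and symmetry of the eigenmatrices to locate the exceptional coefficient in that expansion.
5. It deduces that $\mathcal B$ also has a basis of disjoint $0$–$1$ matrices, so that $\mathcal B$ is a Bose–Mesner algebra.

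The isomorphism between the resulting scheme and its dual is left implicit there.

### What is new

We choose the Fourier transform to fit the exceptional coset. If that coset is $aC$, we use the kernel $\psi(xy/a)$. For this transform $T$, the space of functions constant on the classes has the form $W+TW$, and $T^2$ acts on it as a scalar. The space is therefore $T$-invariant, and both conclusions of the theorem follow.

This eliminates steps 1, 2 and 4, and replaces the two changes of basis in steps 3 and 5 by one. The proof does not use the cyclotomic scheme, primitive idempotents, eigenmatrices, or any theorem about association schemes. It also gives the self-duality explicitly.

The idea of using a four-dimensional span is the referee's: our space $V$ corresponds to $\mathcal B$ after rescaling by $a$. The connection between Fourier-invariant partitions and association schemes is classical [2, 4, 5], and the part we need is proved below. The contribution is the proof rather than the slightly weaker hypotheses, since the argument in [3] makes no essential use of the two assumptions we drop.

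## 2. Proof of Theorem 1

Renumber the classes so that $R_1$ is a single coset $aC$. For functions $g,h:\mathbb F_q\to\mathbb C$, put
$$Tg(x)=\sum_y g(y)\,\psi(xy/a),\qquad (g*h)(x)=\sum_y g(x-y)h(y).$$
Orthogonality of characters and the identity $\psi(x+y)=\psi(x)\psi(y)$ give, respectively,
$$T^2g(x)=q\,g(-x),\qquad T(g*h)=Tg\cdot Th.$$

Let $e_i$ be the indicator function of $R_i$. Then $V=\langle e_0,e_1,e_2,e_3\rangle$ is the space of functions constant on each class, so it is closed under pointwise products. Since $-1\in C$, we have $R_i=-R_i$, and hence $T^2g=qg$ for $g\in V$.

By the definition of $T$,
$$\begin{aligned}
Te_0&=1=e_0+e_1+e_2+e_3,\\
Te_1&=\eta=ke_0+\alpha_1e_1+\alpha_2e_2+\alpha_3e_3.
\end{aligned}\tag{2}$$
Since $\alpha_2\ne\alpha_3$, these equations can be solved for $e_2$ and $e_3$. Thus $V=\langle e_0,e_1,Te_0,Te_1\rangle$, and so
$$TV=\langle Te_0,Te_1,qe_0,qe_1\rangle=V.$$

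*The partition defines a scheme.* We have $e_i*e_j=T^{-1}(Te_i\cdot Te_j)\in V$. The number (1) equals $(e_i*e_j)(x-y)$, so it depends only on the class of $x-y$.

*The scheme is self-dual.* Put $\chi_x(y)=\psi(xy/a)$. The map $x\mapsto\chi_x$ is an isomorphism from $(\mathbb F_q,+)$ onto its character group, and $\chi_x(R_i)=Te_i(x)$. The functions $Te_i$ span $TV=V$. Hence $\chi_x$ and $\chi_{x'}$ lie in the same dual class exactly when every function in $V$ agrees at $x$ and $x'$, that is, when $x$ and $x'$ lie in the same $R_i$. So $x\mapsto\chi_x$ is an isomorphism from the scheme onto its dual. ∎

## 3. Two consequences of the proof

**The eigenmatrix.** The columns of the first eigenmatrix list the values of the functions $Te_i$ on the four classes. The first two columns are given by (2). Eliminating $e_3$ from (2) and applying $T$ gives
$$Te_2=\frac{q\,(e_1-\alpha_3e_0)-(k-\alpha_3)-(\alpha_1-\alpha_3)\eta}{\alpha_2-\alpha_3}.$$
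Interchanging the subscripts $2$ and $3$ gives $Te_3$.

**Other abelian groups.** Let $X$ be a finite abelian group with a symmetric nondegenerate bicharacter $\beta:X\times X\to\mathbb C^*$. Let $D=-D$ be a nonempty subset of $X\setminus\{0\}$. Suppose that $\eta(x)=\sum_{d\in D}\beta(x,d)$ is constant on $D$ and takes exactly two values on $X\setminus(D\cup\{0\})$.

Then $\{0\}$, $D$ and the two level sets of $\eta$ on $X\setminus(D\cup\{0\})$ define a self-dual three-class scheme. The proof is that of Section 2, with $R_1=D$, with $\beta(x,y)$ in place of $\psi(xy/a)$, and with $|X|$ in place of $q$. The classes are symmetric because $D=-D$ makes $\eta$ even.

## Appendix. The sufficient condition for three values

This appendix is independent of Theorem 1. The other theorem proved in [3], Theorem 3.4, gives six cases in which the periods take exactly three values. Its proof lists the solutions of a pair of Diophantine equations case by case. We keep the moment identities and Frobenius orbits used there, but avoid the enumeration.

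For a character $\lambda$ of $\mathbb F_q^*/C$, the Gauss sum is $G(\lambda)=\sum_j\eta_j\lambda(\gamma^j)$. We use the standard facts that $G(1)=-1$ and $|G(\lambda)|^2=q$ for $\lambda\ne1$ [1, Chapter 1]. Let $t$ be the largest power of $p$ dividing every $G(\lambda)$ with $\lambda\neq1$, in the ring of algebraic integers. Put
$$m=\min\{\operatorname{ord}_n(p): n>1,\ n\mid N\}.$$

**Theorem 2.** *Suppose that $m\ge2$ and that positive integers $u,v,r,s$ satisfy*

- (i) $t(vs-ur)\equiv-1\pmod N$,
- (ii) $(N-1)q+t^2(vs-ur)^2=Nt^2(u^2r+v^2s)$.

*Suppose also that one of the following holds:*

- (A) $u=1$, $r\le N$ and $sv(v+1)\le2m$;
- (B) $v=1$, $s\le N$ and $ru(u+1)\le2m$.

*Then the Gauss periods take exactly three values.*

In [3, Theorem 3.4], the role of $m$ is played by the greatest common divisor of the same orders, which is at most our $m$. Cases (1), (2), (5) of that theorem satisfy (A), and cases (3), (4), (6) satisfy (B).

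**Proof.** Since $m\ge2$, we have $\gcd(N,p-1)=1$, so $\mathbb F_p^*\subseteq C$. The periods are therefore fixed by the Galois group of the $p$th cyclotomic field, and so are rational integers. Fourier inversion and Parseval's identity on $\mathbb Z_N$ give
$$\sum_j\eta_j=-1,\qquad N\eta_j\equiv-1\pmod t,\qquad N\sum_j\eta_j^2-\Big(\sum_j\eta_j\Big)^2=(N-1)q.\tag{3}$$

Let $d$ be the greatest common divisor of the differences $\eta_i-\eta_j$. By (3) and $\gcd(N,t)=1$, we have $t\mid d$. Conversely, $d$ divides $G(\lambda)=\sum_j(\eta_j-\eta_0)\lambda(\gamma^j)$ for each $\lambda\ne1$. So $d^2\mid q$, and the maximality of $t$ gives $d=t$.

*Normalization.* By (i), $b=-(1+t(vs-ur))/N$ is an integer, and $Nb\equiv-1\pmod t$. Thus the numbers $\tau_j=(\eta_j-b)/t$ are integers whose differences have greatest common divisor $1$. The left side of the last identity in (3) is unchanged by subtracting $b$ from every $\eta_j$. So (3) and (ii) give
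$$\sum_j\tau_j=vs-ur,\qquad\sum_j\tau_j^2=v^2s+u^2r.\tag{4}$$
Replacing $\tau$ by $-\tau$ interchanges $(u,r)$ and $(v,s)$ in (4), so we may assume (A).

*At most three values.* Adding the two equations in (4) gives
$$0<\sum_j\tau_j(\tau_j+1)=sv(v+1)\le2m.$$
A term of this sum is $0$ if $\tau_j\in\{0,-1\}$ and is at least $2$ otherwise. Hence $S=\{j:\tau_j\notin\{0,-1\}\}$ satisfies $1\le|S|\le m$.

Since $\psi(x^p)=\psi(x)$, the function $\tau$ is constant on the orbits of $j\mapsto pj$. Every orbit other than $\{0\}$ has at least $m$ elements, so any two orbits together have more than $m$. Thus $S$ is a single orbit, and $\tau$ takes exactly one value outside $\{0,-1\}$.

*At least three values.* Suppose that $\tau$ takes fewer than three values. Its differences have greatest common divisor $1$, so its values are two consecutive integers. By the previous step, they are $\{0,1\}$ or $\{-2,-1\}$. The first case gives $\sum\tau_j^2=\sum\tau_j$, contrary to (4). The second gives $vs-r=\sum\tau_j\le-N$, contrary to $r\le N$. ∎
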